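\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Pigeonhole Proof of Color Avoidance for Monotone Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Mulrenin, Pohoata, and Zakharov showed that the Ramsey number of a
tight monotone path loses an exponential when the path may use more than half
of the colors. Their proof rests on a domination theorem for majority
tournaments and on the Ramsey bound of Moshkovitz and Shapira. A later proof by
Choi, Lee, and Tran replaces the tournaments by a reduction to an auxiliary
hypergraph, and also ends by applying the Ramsey bound.

We give a direct proof of a few lines which quotes no other result. The
exponential is saved by applying the pigeonhole principle to the pairs
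$\{v,v+1\}$ instead of to the vertices.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Ramsey theory of monotone paths goes back to the theorems of Erd\H{o}s and
Szekeres \cite{ES35} on monotone subsequences and on cups and caps, and was
developed in all uniformities by Fox, Pach, Sudakov, and Suk \cite{FPSS12}.
Write $[N]=\{1,\dots,N\}$, and write $X^{(k)}$ for the family of $k$-subsets of
$X$. A sequence $v_1<\dots<v_{n+k-1}$ in $[N]$ is a \emph{tight monotone path},
or simply a \emph{path}, whose $n$ \emph{edges} are the sets
$\{v_i,\dots,v_{i+k-1}\}$. For $r>s\ge1$, let $A_k(n;r,s)$ be the smallest $N$
for which each $r$-coloring of $[N]^{(k)}$ admits a path with $n$ edges and at
most $s$ colors. The monochromatic case is denoted by $MS_k(n;r)=A_k(n;r,1)$.
Towers are indexed so that $T_0(m)=m$ and $T_{h+1}(m)=2^{T_h(m)}$.

\begin{theorem}[Moshkovitz--Shapira, 2014 \cite{MS14}]\label{MS}
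If $k\ge3$ and $n,r\ge2$, then $MS_k(n;r)\le T_{k-2}(2n^{r-1})$.
\end{theorem}

They also showed that this height is the correct one. Paths which may use
several colors were studied for $k=2$ by Loh \cite{Loh15} and by Gowers and
Long \cite{GL21}. The subject of this note is the following theorem on higher
uniformities.

\begin{theorem}[Mulrenin--Pohoata--Zakharov, 2024 \cite{MPZ25}]\label{MPZ}
For some absolute constant $C$, whenever $n\ge k\ge3$ and $r>s>r/2$,
\[
 A_k(n;r,s)\le T_{k-3}\Bigl(n^{C\binom rs^2\log\binom rs}\Bigr).
\]
Moreover, $A_3(n;3,2)\le n^9$.
\end{theorem}

The original proof combines Theorem~\ref{MS} with the theorem of Alon,
Brightwell, Kierstead, Kostochka, and Winkler \cite{ABKKW06} that majority
tournaments have small dominating sets. The simplest earlier proof that we know
is due to Choi, Lee, and Tran \cite{CLT26}. They cut $[N]$ into blocks of $s$
vertices, color an auxiliary hypergraph on the blocks by $s$-tuples of colors,
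and expand a monochromatic path of blocks into a path of vertices. This gives
\begin{equation}\label{block}
 A_k(n;r,s)\le s\cdot MS_{\lceil (k-1)/s\rceil+1}\bigl(\lceil n/s\rceil;\,r^s\bigr).
\end{equation}
Theorem~\ref{MPZ} follows from the case $s=2$ of \eqref{block} together with
the bounds for monochromatic paths. In fact \eqref{block} lowers the height to
$\lceil (k-1)/s\rceil-1$, and the main result of \cite{CLT26} is that this is
optimal when $r$ is large in terms of $s$.

\subsection{Our results}

Both of these proofs first transform the problem and then call on the
monochromatic theorem. We show that the transformation can be omitted. The
elementary labeling argument that underlies the monochromatic theorem already
proves Theorem~\ref{MPZ}, provided that one stops it a step early.

\begin{theorem}\label{main}
If $k\ge3$, $n\ge1$, and $r>s\ge2$, then
\[
 A_k(n;r,s)\le T_{k-3}\bigl(n^{\binom rs}\bigr)+2.
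\]
\end{theorem}

This contains Theorem~\ref{MPZ}, with $C=1$. Indeed, $r>s>r/2$ forces $s\ge2$
and $R:=\binom rs\ge3$. For $n\ge2$ we have
$T_{k-3}(n^R)+2\le T_{k-3}(n^R+2)\le T_{k-3}(n^{R+1})$, and
$R+1\le R^2\log R$. Also $A_3(n;3,2)\le n^3+2\le n^9$.

The proof consists of Lemmas~\ref{labels} and~\ref{pigeon} below. It uses no
tournaments, no auxiliary hypergraph of blocks, no counting of down-sets, and no
Ramsey theorem. Its two devices are old. Labeling by longest paths is due to
Seidenberg \cite{Seid59}, and the particular labels we use are those of
\cite{MPZ25}. Passing to the set of labels of all left extensions is the
standard way to bound the chromatic number of the shift graphs of Erd\H{o}s and
Hajnal \cite{EH68}; see \cite{LS14}, and for monotone paths
\cite{FPSS12,MS14} and \cite[Section~5]{MPZ25}. What we add is the observation
that this step works unchanged for a shift by two positions, so that the
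induction can start from pairs.

The use of adjacent vertices is shared with \cite{CLT26}, and for $k=3$ our
argument is essentially theirs with Seidenberg's proof substituted into it. For
larger $k$ they build the whole path out of blocks, whereas we need adjacent
vertices only in the base case.

The direct approach also reaches the height obtained in \cite{CLT26}. This is
not needed for Theorem~\ref{MPZ}.

\begin{theorem}\label{stride}
If $k\ge2$, $n\ge1$, $r>s\ge1$, and $h=\lceil (k-1)/s\rceil-1$, then
\[
 A_k(n;r,s)\le s\Bigl(T_h\bigl(n^{\binom rs}\bigr)+1\Bigr).
\]
\end{theorem}

\subsection{Organization}

Section~\ref{prelim} introduces the labels, and Section~\ref{smain} proves
Theorem~\ref{main}, beginning with the case $k=3$. Section~\ref{sstride} gives
the variant that proves Theorem~\ref{stride}, and Section~\ref{conclusion}
contains two further comments.

\section{Preliminaries}\label{prelim}

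We identify a set of vertices with the increasing sequence of its elements.
Suppose that an $r$-coloring of $[N]^{(k)}$ has no path with $n$ edges and at
most $s$ colors. For $X\in[N]^{(k-1)}$ and $S\in[r]^{(s)}$, let $\ell_S(X)$ be
the largest number of edges in a path that ends with $X$ and has all its colors
in $S$. (The set $X$ itself counts as a path with no edges.) Then
$0\le\ell_S(X)\le n-1$, so the \emph{label}
\[
 P(X)=\bigl(\ell_S(X)\bigr)_{S\in[r]^{(s)}}
\]
takes at most $n^{\binom rs}$ values.

\begin{lemma}\label{labels}
If $1\le t\le s$ and $x_1<\dots<x_{k-1+t}$, then
$P(x_1,\dots,x_{k-1})\ne P(x_{t+1},\dots,x_{t+k-1})$.
\end{lemma}

\begin{proof}
The sequence is a path with $t\le s$ edges, so its colors lie in some
$S\in[r]^{(s)}$. Appending $x_k,\dots,x_{k-1+t}$ to a longest path with colors
in $S$ that ends with $x_1,\dots,x_{k-1}$ shows that
$\ell_S(x_{t+1},\dots,x_{t+k-1})\ge\ell_S(x_1,\dots,x_{k-1})+t$.
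\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}

\subsection{The proof for $k=3$}

If $u<v$, then $\{u,u+1\}\cup\{v,v+1\}$ is a path with one or two edges which
begins with $u,u+1$ and ends with $v,v+1$. Since $s\ge2$, Lemma~\ref{labels}
says that the labels
\[
 P(1,2),\ P(2,3),\ \dots,\ P(N-1,N)
\]
are all different. Hence $N\le n^{\binom rs}+1$. \qed

\subsection{General $k$}

The same pigeonhole step starts an induction in which each further vertex costs
one exponential.

\begin{lemma}\label{pigeon}
Let $j\ge2$ and $N\ge T_{j-2}(m)+2$, and let $f$ be any map from $[N]^{(j)}$ to
a set of size $m$. Then there are $t\in\{1,2\}$ and $x_1<\dots<x_{j+t}$ in
$[N]$ with
\[
 f(x_1,\dots,x_j)=f(x_{t+1},\dots,x_{t+j}).
\]
\end{lemma}

\begin{proof}
If $j=2$, then $f$ agrees on two of the $N-1>m$ pairs $\{v,v+1\}$, and their
union is the required sequence. If $j\ge3$, define a map on $[N]^{(j-1)}$ by
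\[
 g(X)=\{f(\{u\}\cup X): 1\le u<\min X\}.
\]
It takes values in a set of size $2^m$, and $T_{j-3}(2^m)=T_{j-2}(m)$. By
induction there are $t\in\{1,2\}$ and $x_1<\dots<x_{j-1+t}$ with
\[
 g(x_1,\dots,x_{j-1})=g(x_{t+1},\dots,x_{t+j-1}).
\]
The set on the right contains $f(x_t,\dots,x_{t+j-1})$, and so the set on the
left does too. That is, $f(x_0,\dots,x_{j-1})=f(x_t,\dots,x_{t+j-1})$ for some
$x_0<x_1$, and $x_0<\dots<x_{j-1+t}$ is the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=n^{\binom rs}$ and $N=T_{k-3}(m)+2$. If some $r$-coloring of $[N]^{(k)}$
had no path with $n$ edges and at most $s$ colors, then Lemma~\ref{pigeon} with
$j=k-1$ and $f=P$ would contradict Lemma~\ref{labels}, since $t\le2\le s$.
\end{proof}

\section{Proof of Theorem~\ref{stride}}\label{sstride}

When the shift is exactly $s$, the induction can remove $s$ vertices at a time.
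A comparable loss of height occurs for loose monotone paths, whose Ramsey
numbers were determined by Cox and Stolee \cite{CS16}.

\begin{lemma}\label{pigeons}
Let $j,s\ge1$, $h=\lceil j/s\rceil-1$, and $N\ge s(T_h(m)+1)$, and let $f$ be
any map from $[N]^{(j)}$ to a set of size $m$. Then $f$ agrees on the first $j$
and the last $j$ elements of some $(j+s)$-subset of $[N]$.
\end{lemma}

\begin{proof}
If $j\le s$, then $h=0$, and $f$ agrees on two of the intervals
$I_a=\{as-j+1,\dots,as\}$ with $1\le a\le m+1$, say on $I_a$ and $I_b$ with
$a<b$. The set $I_a\cup\{bs-s+1,\dots,bs\}$ is as required. If $j>s$, apply
induction to the map on $[N]^{(j-s)}$ given by
\[
 g(X)=\{f(U\cup X): U\in[N]^{(s)},\ \max U<\min X\}.
\]
This is allowed because $T_{h-1}(2^m)=T_h(m)$, and it gives $x_1<\dots<x_j$
with $g(x_1,\dots,x_{j-s})=g(x_{s+1},\dots,x_j)$. The set on the right contains
$f(x_1,\dots,x_j)$, which therefore equals $f(U\cup\{x_1,\dots,x_{j-s}\})$ for
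some $s$-set $U$ with $\max U<x_1$. The set $U\cup\{x_1,\dots,x_j\}$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stride}]
Let $m=n^{\binom rs}$ and $N=s(T_h(m)+1)$. For a coloring with no path of the
desired kind, Lemma~\ref{pigeons} with $j=k-1$ and $f=P$ would contradict
Lemma~\ref{labels} with $t=s$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Our proof has no use for the hypothesis $s>r/2$ beyond the inequality $s\ge2$.
That hypothesis can instead be spent on making the exponent absolute. Divide
the $r$ colors into four classes whose sizes differ by at most one. Any two
classes together contain at most $\lfloor r/2\rfloor+1\le s$ colors. Treating
each class as one color, we obtain from Theorem~\ref{main} that
\[
 A_k(n;r,s)\le A_k(n;4,2)\le T_{k-3}(n^6)+2
 \qquad\text{for all } k\ge3 \text{ and } r>s>r/2.
\]

Finally, nothing here addresses lower bounds. The matching construction in
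\cite{CLT26} requires $r$ to be large in terms of $s$, and we do not know
whether the height in Theorem~\ref{stride} is correct throughout the range
$s>r/2$.

\end{document}
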